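\documentclass[12pt]{article}

\usepackage[margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arcsinh}{arcsinh}

\numberwithin{equation}{section}
\begin{document}

\title{Uniform Bounds, Asymptotics and Difference Relations for Orthogonal Polynomials with Log-Concave Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
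\maketitle

\begin{abstract}
We study the orthonormal polynomials $p_n$ for the weight
$$
w(x)=\e^{-\vv(x)},\qquad \vv:\R\to(-\infty,+\infty]\ \text{convex},
$$
without any smoothness assumption. Let $[a,b]$ be the support of the Coulomb fluid of mass $n$. We prove that $p_n^2(x)w(x)\sqrt{|(x-a)(x-b)|}$ is bounded by an absolute constant, and we obtain a Plancherel--Rotach formula whose error depends only on the mass of the fluid between $x$ and the edges.

We then use the ladder operators to derive an exact difference relation for the recurrence coefficient $\bt_n$. It yields $\bt_{n+1}/\bt_n=1+O(n^{-1})$ and $\bt_n=\frac{1}{16}(b-a)^2\big(1+O(n^{-2/3})\big)$, again with absolute constants. Thus Freud's conjecture holds uniformly over all log-concave weights. All the error terms are of optimal order in this class.
\end{abstract}

$\mathbf{Keywords}$: Orthogonal polynomials; Log-concave weights; Ladder operators;

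Coulomb fluid; Plancherel--Rotach asymptotics; Freud's conjecture.

$\mathbf{Mathematics\:\: Subject\:\: Classification\:\: 2020}$: 42C05, 41A17, 41A60.

\section{Introduction}
Pointwise estimates of orthogonal polynomials are a basic tool in the theory of orthogonal expansions, in interpolation and in random matrix theory. The model is Bernstein's inequality for the orthonormal Legendre polynomials \cite{Szego},
$$
\sqrt{1-x^2}\;p_n^2(x)\le C,\qquad x\in[-1,1].
$$
Such an estimate does not follow from the size of the weight. Disproving a conjecture of Steklov, Rakhmanov \cite{Rak79} showed that $p_n$ can be unbounded at an interior point although the weight is bounded away from zero. Positive results have rested on an explicit differential equation or on smoothness.

For the Jacobi weight
$$
w(x)=(1-x)^\al(1+x)^\bt,\qquad x\in[-1,1],
$$
Erd\'elyi, Magnus and Nevai \cite{EMN} asked for bounds that are uniform in the parameters. Using the hypergeometric equation, Krasikov \cite{Kras} proved for $\al,\bt\ge(1+\sqrt2)/4$ that
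\be\label{bern}
p_n^2(x)\,w(x)\sqrt{|(x-a)(x-b)|}\le C
\ee
on $[a,b]$, where $a$ and $b$ approximate the extreme zeros and $C$ is absolute.

Much work has been devoted to exponential weights $w=\e^{-\vv}$ with convex $\vv$, where $a$ and $b$ are the Mhaskar--Rakhmanov--Saff numbers. After the work of Bonan and Clark \cite{BC} and Mhaskar \cite{Mhaskar}, Levin and Lubinsky \cite{LL92} proved (\ref{bern}) for Freud weights and so settled a conjecture of Nevai. Their monograph \cite{LL01} gives (\ref{bern}) and pointwise asymptotics in the class $\mathcal F(\mathrm{lip}\frac12)$. This class requires a local Lipschitz condition of order $\frac12$ on $\vv'$ as well as conditions on the growth of $\vv$, and the constants depend on the weight. For varying convex potentials, Lipschitz conditions are imposed on $\vv'$ in \cite{LL18} and on $\vv''$ in \cite{MM}.

The situation is similar for the recurrence coefficient $\bt_n$. Freud's conjecture $\bt_n\sim(b-a)^2/16$ was proved by Lubinsky, Mhaskar and Saff \cite{LMS} and extended in \cite{LL01,Totik}. The theory of mean convergence of orthogonal expansions needs the finer estimates
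\be\label{jl}
\frac{\bt_{n+1}}{\bt_n}=1+O(n^{-1}),\qquad\qquad \bt_n=\frac{(b-a)^2}{16}\big(1+O(n^{-2/3})\big),
\ee
which enter as hypotheses in the work of Jha and Lubinsky \cite{JL}; see also the survey \cite{Lub}. They are known for special potentials, such as polynomials \cite{DKMVZ} and $|x|^\al$ \cite{KM}. Recent refinements concern semi-classical weights; see, e.g., \cite{CJL,LTM}.

To our knowledge, it has remained open whether convexity alone implies (\ref{bern}) or (\ref{jl}). In this paper we show that it implies both, with constants that do not depend on the weight. We consider
\be\label{wei}
w(x)=\e^{-\vv(x)},\qquad \vv:\R\to(-\infty,+\infty]\ \text{convex and lower semicontinuous},\qquad 0<\int w<\infty.
\ee
The potential may have corners and hard walls, and it may depend on $n$.

Let $P_n$ be the monic orthogonal polynomials, so that
$$
\int P_mP_nw\,dx=h_n\delta_{mn},\qquad xP_n=P_{n+1}+\al_nP_n+\bt_nP_{n-1},\qquad \bt_n=\frac{h_n}{h_{n-1}}.
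$$
We write $p_n=P_n/\sqrt{h_n}$ and $\psi_n=p_n\sqrt w$. The Coulomb fluid \cite{Dyson,CI1} is the positive measure $\s$ of mass $n$ that minimizes
$$
\int\vv\,d\s-\iint\ln|x-s|\,d\s(x)\,d\s(s).
$$
Its support is an interval $[a,b]$. For $x\in[a,b]$ we put
$$
\Phi(x):=\pi\s([x,b]),\qquad N(x):=\min\{\s([a,x]),\s([x,b])\},\qquad \theta(x):=\arccos\frac{2x-a-b}{b-a}.
$$
The edge spacings $\ell_\pm$ are defined by $\s([a,a+\ell_-])=\s([b-\ell_+,b])=1$. Besides (\ref{bern}) and (\ref{jl}), we prove that
\be\label{pr}
\big((x-a)(b-x)\big)^{1/4}\psi_n(x)=\sqrt{\frac2\pi}\,\cos\Big(\Phi(x)+\frac{\theta(x)}2-\frac\pi4\Big)+O\Big(\frac1{\ln(2+N(x))}\Big).
\ee
The precise statements are Theorems \ref{main1} and \ref{main2}.

Our strategy is taken from Min and Chen \cite{MC}, who treated the log-concave weight $(1-x^2)^\al\e^{-t/(1-x^2)}$. They let the Coulomb fluid supply the form of the asymptotics, and they let difference equations derived from the ladder operators supply the precision. Their equations come from comparing poles, which is possible because $\vv'$ is rational. We replace rationality by positivity. Convexity makes the density of the fluid a Green potential, and it gives the ladder coefficient $A_n$ an extension to the complex plane with positive real part. The first fact allows us to discretize the fluid with an error that is summable over scales. The second turns the ladder relation into an exact formula for $\bt_n-\bt_{n+1}$.

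Several other ingredients have a history. The positivity of $A_n$ on the real line was exploited in \cite{BC,Mhaskar,LL92}. The discretization of potentials goes back to Rakhmanov and Totik \cite{Rak93,Totik}, and the non-analytic extension of $\vv$ is borrowed from McLaughlin and Miller \cite{MM}. Our use of Poisson averages is close in spirit to the work of Bessonov and Denisov \cite{BD}.

The paper is organized as follows. In Section 2 we derive the difference relation for $\bt_n$. In Section 3 we estimate the fluid and construct two comparison polynomials. In Section 4 we prove (\ref{bern}) and (\ref{pr}). In Section 5 we insert these results into the difference relation and obtain (\ref{jl}).

All constants implied by $O$, $\lesssim$ and $\asymp$ are absolute. We write $z=x+iy$, $\db=\frac12(\partial_x+i\partial_y)$ and $I(x,r)=[x-r,x+r]$, and $\av_I$ denotes the average over an interval or a disc $I$. We call $\vv$ \emph{regular} if it is smooth on $\R$ and $0<\inf\vv''\le\sup\vv''<\infty$. All lemmas concern regular potentials, and Lemma \ref{red} shows that this is enough.

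\section{Ladder Operators and a Difference Relation}
For $y\ge0$ we define
\begin{align*}
A_n(z)&:=\int\frac{\vv'(x)-\vv'(s)}{z-s}\,\psi_n^2(s)\,ds,\\
B_n(z)&:=\sqrt{\bt_n}\int\frac{\vv'(x)-\vv'(s)}{z-s}\,\psi_n(s)\psi_{n-1}(s)\,ds.
\end{align*}
Note that $\vv'$ is evaluated at $x=\re z$. These functions are continuous for $y\ge0$ and smooth for $y>0$, but they are not analytic. Since $\vv'$ is increasing,
\be\label{pos}
\re A_n(z)=\int\frac{(\vv'(x)-\vv'(s))(x-s)}{|z-s|^2}\,\psi_n^2(s)\,ds>0.
\ee
On the real line we have the lowering operator and the first compatibility condition \cite{CI2,Ismail},
\be\label{low}
p_n'(x)+B_n(x)p_n(x)=\sqrt{\bt_n}\,A_n(x)p_{n-1}(x),
\ee
\be
B_{n+1}(x)+B_n(x)=(x-\al_n)A_n(x)-\vv'(x).\tag{$S_1$}
\ee
Put
$$
B:=B_n-B_{n+1},\qquad j:=\psi_n\big(\sqrt{\bt_n}\,\psi_{n-1}-\sqrt{\bt_{n+1}}\,\psi_{n+1}\big),
$$
$$
G(z):=\int\frac{\psi_n^2(s)}{z-s}\,ds,\qquad H(z):=\int\frac{j(s)}{z-s}\,ds,\qquad q_k(z):=\int\frac{p_k(s)w(s)}{z-s}\,ds.
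$$
By orthogonality, $\int Pp_kw\,(z-s)^{-1}ds=P(z)q_k(z)$ whenever $\deg P\le k$. In particular $G=p_nq_n$.

\begin{lemma}
For $y>0$ we have
\be\label{id1}
G'=A_nH-BG,
\ee
\be\label{id2}
A_n=\Big(\vv'(x)-\frac{2p_n'}{p_n}\Big)G+G'.
\ee
\end{lemma}
\begin{proof}
By ($S_1$), $2B_n+\vv'=B+(x-\al_n)A_n$. Inserting this and the recurrence relation into (\ref{low}), we find $(\psi_n^2)'=A_nj-B\psi_n^2$ on $\R$. Taking Cauchy transforms gives
\begin{align*}
G'(z)&=\iint\frac{\vv'(s)-\vv'(t)}{s-t}\Big(\frac1{z-s}-\frac1{z-t}\Big)j(s)\psi_n^2(t)\,ds\,dt\\
&=\iint\frac{(\vv'(x)-\vv'(t))-(\vv'(x)-\vv'(s))}{(z-s)(z-t)}\,j(s)\psi_n^2(t)\,ds\,dt,
\end{align*}
which is (\ref{id1}). An integration by parts shows that $\int\vv'\psi_n^2\,(z-s)^{-1}ds=2p_n'q_n-G'$, and this is (\ref{id2}).
\end{proof}

The ratios of consecutive polynomials and of consecutive functions of the second kind are Cauchy transforms of positive measures,
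$$
m_1:=\sqrt{\bt_n}\,\frac{p_{n-1}}{p_n}=\int\frac{d\nu_1(s)}{z-s},\qquad m_2:=\sqrt{\bt_{n+1}}\,\frac{q_{n+1}}{q_n}=\int\frac{d\nu_2(s)}{z-s}.
$$
For $m_1$ this follows from the interlacing of zeros, and $\nu_2$ is a multiple of the orthogonality measure of the associated polynomials of order $n+1$; see \cite[Chapter 2]{Ismail}. The total masses are $\bt_n$ and $\bt_{n+1}$. The definition of $j$ and the recurrence relation give
\be\label{mm}
\frac HG=m_1-m_2,\qquad\qquad \frac1G=z-\al_n-m_1-m_2.
\ee

\begin{theorem}\label{diff}
Let $\vv$ be regular, let $x_-<x_+$, and suppose that $\psi_n(x_\pm)\ne0$. Let $\Gamma$ be a simple polygonal path from $x_+$ to $x_-$ in the upper half-plane, and let $\Omega$ be the region between $\Gamma$ and $[x_-,x_+]$. Then
\be\label{sum}
\bt_n-\bt_{n+1}=(\nu_1-\nu_2)\big(\R\setminus[x_-,x_+]\big)+\frac1\pi\im\int_\Gamma\frac{G'}{A_nG}\,dz+\frac1\pi\re\iint_\Omega\frac{\vv''(x)\,G'}{A_n^2}\,dx\,dy.
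\ee
\end{theorem}
\begin{proof}
Since $\psi_n^2$ is smooth, $G$ and $G'$ are continuous up to $\R$. Also $G(x_\pm)\neq0$, so $\nu_1$ and $\nu_2$ have no atoms at $x_\pm$. Hence, by (\ref{mm}),
$$
\frac1\pi\im\int_\Gamma\frac HG\,dz=(\nu_1-\nu_2)([x_-,x_+]).
$$
By (\ref{pos}) we may divide by $A_n$. We have $\db A_n=\frac12\vv''G$ and $\db B=\frac12\vv''H$, so (\ref{id1}) gives both
$$
\frac HG=\frac B{A_n}+\frac{G'}{A_nG}\qquad\text{and}\qquad\db\,\frac B{A_n}=\frac{\vv''(x)\,G'}{2A_n^2}.
$$
The function $B/A_n$ is real on $\R$. Green's formula $\oint_{\partial\Omega}(B/A_n)\,dz=2i\iint_\Omega\db(B/A_n)$ now yields (\ref{sum}).
\end{proof}

\section{The Coulomb Fluid and Its Discretization}
On $[a,b]$ the fluid satisfies $\vv(x)-2\int\ln|x-s|\,d\s(s)=L$, where $L$ is the Lagrange multiplier. Our results are invariant under affine changes of $x$ and under the addition of a constant to $\vv$. We therefore assume that $[a,b]=[-1,1]$ and $L=0$. With $g(z):=\int\ln(z-s)\,d\s(s)$, this means that
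\be\label{gplus}
g(x+i0)=\tfrac12\vv(x)+i\Phi(x),\qquad |x|\le1.
\ee
The density of the fluid is \cite{CI1,ST}
$$
\s(x)=\frac{\sqrt{1-x^2}}{2\pi^2}\int_{-1}^1\frac{\vv'(x)-\vv'(s)}{x-s}\frac{ds}{\sqrt{1-s^2}}.
$$
Writing $\vv'(x)-\vv'(s)=\int_s^x\vv''(t)\,dt$ and integrating in $s$ first, we obtain
\be\label{green}
\s(x)=\frac1{2\pi^2}\int_{-1}^1\arcsinh\frac{\sqrt{(1-x^2)(1-t^2)}}{|x-t|}\;\vv''(t)\,dt.
\ee
For $|x|\le1$ let $d(x):=1-|x|$ and $\mu(x,r):=\s(I(x,r))$.

\begin{lemma}
Let $|x|\le1$, $d=d(x)$ and $0<r\le R\le2$. Then
\be\label{dbl}
\Big(\frac Rr\Big)^{1/2}\lesssim\frac{\mu(x,R)}{\mu(x,r)}\lesssim\frac Rr\Big(\frac{d+R}{d+r}\Big)^{1/2}\le\Big(\frac Rr\Big)^{3/2}.
\ee
If $r\le d/2$, then
\be\label{curv}
r\int_{I(x,r)}\vv''(t)\,dt\lesssim\frac{\mu(x,r)}{\ln(d/r)}.
\ee
\end{lemma}
\begin{proof}
The kernel in (\ref{green}) at $(x',t)$ is comparable to $\ln\big(1+\sqrt{d(x')d(t)}/|x'-t|\big)$. We extend it by zero to $|x'|>1$ and claim that its average over $x'\in I(x,r)$ is comparable to
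$$
k_t(r):=\ln\Big(1+\frac{\sqrt{(d+r)\,d(t)}}{|x-t|+r}\Big).
$$
The lower bound holds because $d(x')\gtrsim d+r$ on a fixed proportion of $I(x,r)$. The upper bound is clear if $|x-t|\ge2r$. Otherwise the average is at most a multiple of
$$
\frac1r\int_0^{3r}\ln\Big(1+\frac{\sqrt{d(t)(d(t)+\rho)}}{\rho}\Big)d\rho.
$$
This is $O(\ln(1+d(t)/r))$ if $d(t)\ge r$, and $O(\sqrt{d(t)/r})$ if $d(t)<r$. Since $d(t)\le d+2r$, the claim follows. Thus
$$
\mu(x,r)\asymp r\int_{-1}^1k_t(r)\,\vv''(t)\,dt.
$$
As $\vv''\ge0$, it suffices to estimate $k_t$. The upper bound in (\ref{dbl}) follows from the concavity of the logarithm. If $|x-t|\le r\le d/2$, then $k_t(r)\asymp\ln(d/r)$, which gives (\ref{curv}).

It remains to show that $k_t(r)\lesssim(R/r)^{1/2}k_t(R)$. By cutting $[r,R]$ at $|x-t|$ and at $d/2$ we reduce this to three cases. If $R\le|x-t|$, then $k_t(r)\le2k_t(R)$. If $|x-t|\le r\le R\le d/2$, then $k_t(r)/k_t(R)\lesssim1+\ln(R/r)$. If $r\ge d/2$, then $d+r\le3r$, and we use concavity again.
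\end{proof}

We will use the following consequences of (\ref{dbl}) freely. First, $\mu(x',r')\asymp\mu(x,r)$ if $r'\asymp r$ and $|x-x'|\lesssim r$. In particular $\mu(x,d(x))\asymp N(x)$. Next, let $\ell(x)$ be the smallest $r$ with $\mu(x,r)=1$, and put $\ell(x)=\ell_\pm$ for $\pm x\ge1$. The function $\ell$ is Lipschitz with constant $1$, and
\be\label{ell}
n^{-2}\lesssim\ell(x)\lesssim n^{-2/3},\qquad\qquad |x\mp1|+\ell(x)\asymp|x\mp1|+\ell_\pm.
\ee
Finally, $d(x)/\ell(x)$ is large if and only if $N(x)$ is large.

The growth of $g$ off the real line is measured by
$$
U(x,y):=\re g(x+iy)-\re g(x)=\frac12\int\ln\Big(1+\frac{y^2}{(x-s)^2}\Big)d\s(s).
$$
For $|x|\le1$ this equals $\int_0^\infty\frac{y^2\mu(x,r)}{r(r^2+y^2)}dr$, so (\ref{dbl}) gives
\be\label{U}
U(x,y)\asymp\mu(x,y),\qquad 0<y\le2.
\ee
For $y\ge2$ we have $\e^{2U}\ge(1+y^2/4)^n$. Hence, for $n\ge2$ and $|x|\le1$,
\be\label{Uint}
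\int_0^\infty\frac{y\,dy}{\e^{2U(x,y)}-1}\lesssim\ell(x)^2,\qquad\int_0^\infty\big|\ln(1-\e^{-2U(x,y)})\big|\,dy\lesssim\ell(x).
\ee
Now let $x=1+u\ell_+$ with $u\ge0$. Convexity and the relation $\vv'(1)=2\int(1-s)^{-1}d\s(s)$ give
$$
\frac{\vv(x)}2-g(x)\ge\int\Big[\frac{x-1}{1-s}-\ln\Big(1+\frac{x-1}{1-s}\Big)\Big]d\s(s)\ge u-\ln(1+u),
$$
where we kept only $s\ge1-\ell_+$. The left edge is treated in the same way, so
\be\label{decay}
|\e^{g(x)}|\sqrt{w(x)}\le2\e^{-u/2},\qquad x=\pm(1+u\ell_\pm).
\ee

\begin{lemma}\label{red}
It suffices to prove Theorems \ref{main1} and \ref{main2} for regular $\vv$ and for $n\ge n_0$, where $n_0$ is any absolute constant.
\end{lemma}
\begin{proof}
Let $\vv$ be regular and $n\le n_0$. By (\ref{U}) with $y=2$, $\re g$ is bounded on $[-1,1]$. So $w\asymp1$ there, and $w(x)\lesssim\e^{-|x|/2}$ on $\R$ by (\ref{decay}). It follows that $h_k\asymp1$ and that the coefficients of $p_k$ are bounded, for $k\le n_0+1$. Both theorems then hold with a large enough constant.

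Now let $\vv$ be as in (\ref{wei}). Mollify $\inf_s\{\vv(s)+k(x-s)^2\}$ symmetrically at scale $1/k$ and add $x^2/k$. This gives regular potentials $\vv_k\ge c|x|-C$, where $c,C>0$ do not depend on $k$. They increase to $\vv$ up to an error $O((1+x^2)/k)$. The moments converge, and hence so do $\psi_n(x)$ and $\bt_n$.

The fluids of the $\vv_k$ form a tight family. By lower semicontinuity of the energy and uniqueness of the minimizer, they converge weakly to the fluid of $\vv$. By (\ref{dbl}), each of them satisfies $nr^{3/2}\lesssim\mu(x,r)\lesssim nr^{1/2}$ after normalization. Therefore $a$, $b$, $\ell_\pm$, $\Phi$ and $N$ converge too, and the inequalities pass to the limit.
\end{proof}

From now on $n\ge n_0$. Let $J:=[-1+\ell_-,1-\ell_+]$. Let $\omega$ be the measure $\ell(s)^2\vv''(s)\,ds$ on $J$, together with point masses $\ell_\pm$ at $\pm1$. The discretization error will be controlled by
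$$
E(x,r):=\int\frac{d\omega(s)}{|x-s|+r},\qquad\qquad E(x):=E(x,\ell(x)).
$$
We also write $\lambda(x):=1/\ln(2+N(x))$.

\begin{lemma}\label{lemE}
Let $|x|\le1$, $\ell(x)\le r\le2$ and $m=\mu(x,r)$. Then
\be\label{E}
E(x,r)\lesssim\lambda(x)\,m^{-1/2},\qquad\qquad\av_{I(x,r)}E\lesssim\lambda(x)\,m^{-1/2}\ln(2m).
\ee
In particular, $E\lesssim\lambda$ on $[-1,1]$ and $E\lesssim1$ on $\R$.
\end{lemma}
\begin{proof}
Put $I=I(x,r)$ and $d=d(x)$. We first show that
\be\label{om}
\omega(I)\lesssim r\lambda(x)\,m^{-1/2}.
\ee
Suppose that $r\le d/2$. Then (\ref{dbl}) gives $\ell\lesssim r/m$ on $I$, so $\omega(I)\lesssim r/(m\ln(d/r))$ by (\ref{curv}). It also gives $N(x)\lesssim md/r$, so $\ln(2+N(x))\lesssim m^{1/2}\ln(d/r)$. This proves (\ref{om}).

Suppose that $r>d/2$. Consider the dyadic intervals $W=\pm[1-2^{-k},1-2^{-k-1}]$, $k\ge0$. If $W$ meets $J$, then $\s(W)\gtrsim1$, and $\omega(W)\lesssim|W|/\s(W)$ as above. If $W$ meets $I$, then $|W|\lesssim r$ and $\s(W)\gtrsim m(|W|/r)^{3/2}$. The total contribution of these intervals is at most a multiple of
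$$
\sum_W|W|\min\big\{1,\;m^{-1}(r/|W|)^{3/2}\big\}\lesssim rm^{-2/3}.
$$
If $\pm1\in I$, then also $\ell_\pm\lesssim rm^{-2/3}$. Since now $N(x)\lesssim m$, (\ref{om}) follows.

Summing (\ref{om}) over the radii $2^kr$ and using the lower bound in (\ref{dbl}), we get the first estimate in (\ref{E}). The same lower bound shows that $\ell\gtrsim rm^{-2}$ on $I$. Hence the average of $(|t-s|+\ell(t))^{-1}$ over $t\in I$ is $O\big(\ln(2m)/(|x-s|+r)\big)$, which gives the second estimate.
\end{proof}

We now discretize the fluid. Let
$$
\ga(z):=\Big(\frac{z+1}{z-1}\Big)^{1/4},\qquad\ga(\infty)=1,\qquad\qquad\hat\ga(x):=|\ga(x+i\ell(x))|,
$$
$$
f_\pm(x):=|\ga(x)|^{\pm1}\cos\Big(\Phi(x)\mp\frac\pi4\Big)\quad\text{for }|x|<1,\qquad f_\pm(x):=0\quad\text{otherwise}.
$$
Each of $f_\pm$ has exactly $n$ zeros in $(-1,1)$. Let $\Pi_\pm$ be the monic polynomial with these zeros, and define $S_\pm$ and $\ep_\pm$ by
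$$
\Pi_\pm=\e^{g}\ga^{\pm1}\e^{S_\pm},\qquad S_\pm(\infty)=0,\qquad\qquad\ep_\pm:=\tfrac12\Pi_\pm\sqrt w-f_\pm.
$$

\begin{lemma}\label{disc}
We have
\begin{align}
|S_\pm(\zeta)|&\lesssim\mu(x,y)^{-1/2},&&|x|\le1,\;\;\ell(x)\le y\le2,\;\;|\zeta-z|\le y/4,\label{d1}\\
|\Pi_\pm(z)|&\lesssim|\e^{g(z)}|\,\hat\ga(x)^{\pm1},&&x\in\R,\;\;|y|\le2\ell(x),\label{d2}\\
|\ep_\pm(x)|&\lesssim\big(|\ga(x)|^{\pm1}+\hat\ga(x)^{\pm1}\big)E(x),&&x\in\R.\label{d3}
\end{align}
\end{lemma}
\begin{proof}
We fix the sign and drop the subscript. In the half-strip $D=\{x\in J,\ y>0\}$ put
$$
X(z):=\exp\big(\vv(x)+iy\vv'(x)-2g(z)\big),\qquad\Lambda:=\ln(1\pm iX).
$$
Then $|X|=\e^{-2U}<1$ and $\db X=\frac i2y\vv''(x)X$, so
\be\label{dL}
|\db\Lambda|\le\frac{y\,\vv''(x)}{2(\e^{2U}-1)}.
\ee
We set $\Lambda=0$ in the rest of the upper half-plane, and $\Lambda(\bar z)=\overline{\Lambda(z)}$.

Let $Z(s)$ be the number of zeros of $\Pi$ to the right of $s$. An integration by parts gives
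$$
S(z)=\frac1\pi\int_{-1}^1\frac{\pi Z(s)-\Phi(s)\pm\pi/4}{s-z}\,ds.
$$
The numerator lies in $[-\pi/2,\pi/2]$ and equals $\arg(1\pm i\e^{-2i\Phi(s)})$. By (\ref{gplus}), it equals $\im\Lambda(s+i0)$ on $J$. We apply the Cauchy--Pompeiu formula to $\Lambda$ in $D$ and in its mirror image. (To justify this, replace $X$ by $\rho X$ and let $\rho\uparrow1$.) The result is
$$
S(z)-\Lambda(z)=\int\frac{d\varrho(\zeta)}{\zeta-z}\qquad\text{for almost every }z.
$$
Here the complex measure $\varrho$ consists of the area term $\pi^{-1}\db\Lambda$, the terms on the vertical sides, and a bounded density on $[-1,1]\setminus J$. By (\ref{dL}) and (\ref{Uint}), the projection of $|\varrho|$ onto $\R$ is at most a multiple of $\ell^2\vv''ds$ on $J$, plus a mass $O(\ell_\pm)$ within distance $\ell_\pm$ of $\pm1$.

Let $x\in\R$ and $r\ge\ell(x)$, and let $\Delta$ be a disc of radius comparable to $r$ within distance $O(r)$ of $x$. The average of $|\zeta-\cdot|^{-1}$ over $\Delta$ is $O(1/(|\re\zeta-x|+r))$. Since $\ell\asymp\ell_\pm$ within distance $\ell_\pm$ of $\pm1$, we conclude that
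\be\label{mean}
\av_\Delta|S-\Lambda|\lesssim E(x,r).
\ee

To prove (\ref{d1}), we use the mean value property of $S$ on the disc of radius $y/4$ about $\zeta$. On this disc $|\Lambda|\lesssim\mu(x,y)^{-1/2}$ by (\ref{U}), and we apply (\ref{mean}) and (\ref{E}).

To prove (\ref{d2}), let $\Delta$ be the disc of radius $\ell(x)$ about $z$. Since $\ln|\Pi|$ is subharmonic and $\re\Lambda\le\ln2$,
$$
\ln|\Pi(z)|\le\av_\Delta\big(\re g\pm\ln|\ga|\big)+O(1).
$$
The average of $\ln|\cdot-s|$ over $\Delta$ is at most $\ln\max\{|z-s|,\ell(x)\}$, and it differs from this number by $O(1)$. Hence $\av_\Delta\re g\le\re g(z)+U(x,\ell(x))$ and $\av_\Delta\ln|\ga|=\ln\hat\ga(x)+O(1)$. As $U(x,\ell(x))\lesssim1$, (\ref{d2}) follows.

We turn to (\ref{d3}). For $x=\pm(1+u\ell_\pm)$ it follows from (\ref{d2}) and (\ref{decay}), because $E(x)\gtrsim1/(1+u)$. If $|x|\le1$ and $N(x)$ is bounded, it follows from (\ref{d2}), because $E(x)\gtrsim1$. It remains to consider a point $x_0$ with $N(x_0)$ large. Put $\ell=\ell(x_0)$ and $\Delta=\{|z-x_0|<\ell/2\}$. Then $I(x_0,\ell)\subset J$, and (\ref{curv}) and (\ref{U}) show that
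\be\label{lin}
|\e^{g(z)-l(z)}|\asymp1\quad\text{on }\Delta,\qquad\text{where }\; l(z):=\tfrac12\vv(x_0)+\tfrac12\vv'(x_0)(z-x_0).
\ee
Consider on $\Delta$ the function
$$
F:=|\ga(x_0)|^{\mp1}\,\e^{g-l}\,\ga^{\pm1}\big(\e^S-\e^\Lambda\big).
$$
Both boundary values of $\e^g\ga^{\pm1}\e^\Lambda$ on the diameter equal $2f_\pm/\sqrt w$. So $F$ is continuous, and $F(x_0)=2|\ga(x_0)|^{\mp1}\ep(x_0)$. By (\ref{d2}), $\re S$ is bounded above on $\Delta$. Hence $|F|\lesssim|S-\Lambda|$. Also $|\db F|\lesssim|y|\vv''(x)$. The Cauchy--Pompeiu formula, averaged over concentric discs, gives
$$
|F(x_0)|\le\av_\Delta|F|+\frac1\pi\iint_\Delta\frac{|\db F|}{|z-x_0|}\,dx\,dy\lesssim E(x_0)+\ell\int_{I(x_0,\ell/2)}\vv''\lesssim E(x_0).
$$
This proves (\ref{d3}).
\end{proof}

We will measure the errors in the Poisson norms
$$
\|h\|_z^2:=\frac y\pi\int\frac{|h(s)|^2}{|s-z|^2}\,ds.
$$
We call $z$ \emph{admissible} if $|x|\le1$ and $\ell(x)\le y\le2$, and we then put
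$$
\eta(z):=\lambda(x)\,\mu(x,y)^{-1/20}.
$$

\begin{lemma}
We have
\be\label{glob}
\int|\ep_\pm|\,\big(|\ep_\pm|+|f_+|+|f_-|\big)\,ds\lesssim n^{-1/3},
\ee
and, for admissible $z$,
\be\label{loc}
\|\ep_\pm\|_z\lesssim\eta(z)\,|\ga(z)|^{\pm1}.
\ee
\end{lemma}
\begin{proof}
By (\ref{d2}), (\ref{decay}) and (\ref{ell}),
\be\label{out}
\int_{|s|>1}\ep_\pm^2\,ds\lesssim\sqrt{\ell_+}+\sqrt{\ell_-}\lesssim n^{-1/3}.
\ee
On $(-1,1)$ the integrand in (\ref{glob}) is $O(E/\sqrt d)$. The dyadic intervals $W$ with $\s(W)<1$ lie within $O(\ell_\pm)$ of $\pm1$ and contribute $O(n^{-1/3})$. For the others, $|W|\lesssim(\s(W)/n)^{2/3}$, so by (\ref{E}) each contributes $O\big(n^{-1/3}\s(W)^{-1/6}\ln(2\s(W))\big)$. The masses $\s(W)$ grow geometrically with $|W|$, and (\ref{glob}) follows.

Next, let $y\le r\le2$, $I=I(x,r)$ and $m=\mu(x,r)$. We claim that
\be\label{cl}
\av_I\ep_\pm^2\lesssim|\ga(x+ir)|^{\pm2}\lambda(x)^2m^{-1/10}.
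\ee
If $r\le d(x)/2$, then $|\ga|\asymp\hat\ga\asymp|\ga(x+ir)|$ and $E\lesssim\lambda(x)$ on $I$. So (\ref{cl}) follows from (\ref{d3}) and (\ref{E}). If $r>d(x)/2$, we use
$$
|\ga(s)|^{\pm2}+\hat\ga(s)^{\pm2}\lesssim|\ga(x+ir)|^{\pm2}\Big(1+\frac r{|s\mp1|}\Big)^{1/2},\qquad s\in I.
$$
H\"older's inequality with exponents $\frac32$ and $3$ bounds the left side of (\ref{cl}) by a multiple of $|\ga(x+ir)|^{\pm2}(\av_IE^6)^{1/3}$. The last factor is $O(m^{-1/9})$ by Lemma \ref{lemE}. Since $N(x)\lesssim m$, (\ref{cl}) follows.

Now $|\ga(x+ir)|^{\pm2}\le(r/y)^{1/2}|\ga(z)|^{\pm2}$. We sum (\ref{cl}) over dyadic radii with the weights $y/r$, and find that $I(x,2)$ contributes $O(\eta(z)^2|\ga(z)|^{\pm2})$ to $\|\ep_\pm\|_z^2$. By (\ref{out}), the rest of the line contributes $O(yn^{-1/3})$. This is also of the required order, because $|\ga(z)|^{\pm2}\gtrsim\sqrt y$.
\end{proof}

\section{Bounds and Asymptotics of the Orthogonal Polynomials}
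The functions $f_\pm$ satisfy exact orthogonality relations. By (\ref{gplus}), the boundary value from above of $\e^{-g}\ga^{\pm1}$ has imaginary part $\mp\sqrt wf_\pm$. Let $P$ be a real polynomial of degree at most $n$, and let $[P]$ be its coefficient of $x^n$. Cauchy's formula gives
\be\label{cau}
\int\frac{P\sqrt w\,f_\pm}{z-s}\,ds=\pm\pi\big(P(z)\e^{-g(z)}\ga(z)^{\pm1}-[P]\big).
\ee
Put $f:=f_++f_-$ and $\Pi:=\frac12(\Pi_++\Pi_-)$. Letting $z\to\infty$ and using $\ga-\ga^{-1}\sim1/z$, we obtain
\be\label{orth}
\int P\sqrt w\,f_\pm\,ds=0\quad\text{if }\deg P\le n-2,\qquad\qquad\int P\sqrt w\,f\,ds=\pi[P].
\ee

\begin{lemma}\label{L2}
We have $h_n=\pi+O(n^{-1/3})$ and $\|\psi_n-f/\sqrt\pi\|_{L^2(\R)}\lesssim n^{-1/6}$.
\end{lemma}
\begin{proof}
Let $\ep=\ep_++\ep_-$, so that $\Pi\sqrt w=f+\ep$. Since $\Pi$ is monic, (\ref{orth}) gives $\int f(f+\ep)=\pi$. By (\ref{glob}), both $\int f^2$ and $\int(f+\ep)^2$ equal $\pi+O(n^{-1/3})$. The extremal property of $P_n$ gives $h_n\le\int(f+\ep)^2$. Also $\int f\psi_n=\pi/\sqrt{h_n}$, so $h_n\ge\pi^2/\int f^2$. This proves the first assertion, and the second follows by expanding the square.
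\end{proof}

We now carry this estimate down to the scale of the zeros. For $c=(c_+,c_-)\in\R^2$ write
$$
f_c:=c_+f_++c_-f_-,\qquad\Pi_c:=\tfrac12(c_+\Pi_++c_-\Pi_-),\qquad\ep_c:=\Pi_c\sqrt w-f_c,
$$
$$
|c|_z:=|c_+||\ga(z)|+|c_-||\ga(z)|^{-1}.
$$
The Poisson integral of $|\ga|^{\pm2}$ over $(-1,1)$ equals $|\im\ga(z)^{\pm2}|$. Hence
\be\label{fup}
\|f_c\|_z\le|c|_z.
\ee
Let $z$ be admissible. By (\ref{cau}) and (\ref{d1}), for $|\zeta-z|\le y/4$,
\be\label{quad}
\int\frac{\Pi_c\sqrt w\,f_c}{\zeta-s}\,ds=\frac\pi2\Big[c_+^2\big(\ga(\zeta)^2-1\big)-c_-^2\big(\ga(\zeta)^{-2}-1\big)\Big]+O\big(|c|_z^2\,\mu(x,y)^{-1/2}\big).
\ee
The interval $[-1,1]$ is seen from $z$ under an angle of at least $\pi/4$, so
\be\label{arg}
\frac\pi{16}\le-\arg\ga(z)\le\frac\pi4.
\ee
We take imaginary parts in (\ref{quad}) at $\zeta=z$ and use (\ref{loc}). It follows that there is an absolute constant $m_0$ such that
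\be\label{nond}
\|f_c\|_z\asymp|c|_z\qquad\text{whenever }\mu(x,y)\ge m_0.
\ee

\begin{lemma}\label{prop}
For admissible $z$,
\be\label{locpsi}
\|\psi_n-f/\sqrt\pi\|_z\lesssim\eta(z)\,|z^2-1|^{-1/4},\qquad\qquad\|\psi_n\|_z\lesssim|z^2-1|^{-1/4}.
\ee
\end{lemma}
\begin{proof}
Let $K$ be the orthogonal projection of $L^2(\R)$ onto the span of $\psi_0,\dots,\psi_{n-1}$. Define
$$
\chi:=\Pi_c\sqrt w-(s-z)\,K\Big[\frac{\ep_c}{s-z}\Big],\qquad\text{so that}\qquad\frac{\chi-f_c}{s-z}=(\mathrm{Id}-K)\Big[\frac{\ep_c}{s-z}\Big].
$$
The first formula shows that $\chi/\sqrt w$ is a polynomial of degree at most $n$. The second shows that $\|\chi-f_c\|_z\le\|\ep_c\|_z$ and that $\chi-f_c$ is orthogonal to $\psi_0,\dots,\psi_{n-2}$. By (\ref{orth}), $\chi$ is orthogonal to these functions too. Thus $T_zc:=\re\chi$ defines a linear map from $\R^2$ to the real span of $\psi_{n-1}$ and $\psi_n$, and
\be\label{T}
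\|T_zc-f_c\|_z\lesssim\eta(z)\,|c|_z.
\ee
After increasing $m_0$, we see from (\ref{nond}) that $T_z$ is injective, and hence bijective, whenever $\mu(x,y)\ge m_0$.

Poisson norms at comparable heights are comparable, so we may assume that $\mu(x,y)\ge m_0$. By symmetry we may assume that $x\ge0$. Let $z_k=x+i\max\{2^{1-k},y\}$, where $k$ runs from $0$ until $z_k=z$. Put $\eta_k=\eta(z_k)$ and $c_k=T_{z_k}^{-1}\psi_n$. Applying (\ref{T}) at $z_k$ and $z_{k+1}$ and using (\ref{nond}), we get
$$
|c_{k+1}-c_k|_{z_{k+1}}\lesssim\eta_{k+1}\big(|c_k|_{z_{k+1}}+|c_{k+1}|_{z_{k+1}}\big).
$$
If $m_0$ is large enough, the term with $c_{k+1}$ can be absorbed. Since $x\ge0$, the numbers $|\ga(z_k)|$ do not decrease with $k$. So the norms
$$
\langle c\rangle_k:=\frac{|c|_{z_k}}{|\ga(z_k)|}=|c_+|+|c_-||\ga(z_k)|^{-2}
$$
do not increase with $k$. With $c^*=(1,1)/\sqrt\pi$ and $t_k=\langle c_k-c^*\rangle_k$ we obtain
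$$
t_{k+1}\le t_k+C\eta_{k+1}(1+t_k).
$$
Lemma \ref{L2}, (\ref{nond}) and (\ref{T}) give $t_0\lesssim\eta_0+n^{-1/6}\lesssim\eta_0$. By (\ref{dbl}), $\eta_0+\dots+\eta_k\lesssim\eta_k\lesssim1$. Therefore $t_k\lesssim\eta_k$. Since $|\ga(z)|\asymp|z^2-1|^{-1/4}$, the lemma follows from (\ref{T}) and (\ref{fup}).
\end{proof}

\begin{lemma}\label{nik}
If $P$ is a real polynomial of degree at most $n$ and $|x|\le1$, then
$$
|P(x)|\sqrt{w(x)}\lesssim\|P\sqrt w\|_z,\qquad z=x+i\ell(x).
$$
\end{lemma}
\begin{proof}
Let $R=P\e^{-g}$. Then $\im R$ is the Poisson integral of a function bounded by $|P|\sqrt w$, so $|\im R(z)|\le\|P\sqrt w\|_z$. By (\ref{cau}) and (\ref{fup}), $|\im(R\ga)(z)|\le|\ga(z)|\,\|P\sqrt w\|_z$. In view of (\ref{arg}), these two bounds give $|R(z)|\lesssim\|P\sqrt w\|_z$.

The ratio $|P(x)|/\|P\sqrt w\|_z$ is largest when $P$ is the Christoffel--Darboux kernel at $x$ for the weight $w(s)/|s-z|^2$. This polynomial has only real zeros \cite[Section 3.3]{Szego}. For it, therefore,
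$$
|P(x)|\sqrt{w(x)}\le|P(z)|\sqrt{w(x)}=|R(z)|\,\e^{U(x,\ell(x))}\lesssim\|P\sqrt w\|_z.\qedhere
$$
\end{proof}

\begin{theorem}\label{main1}
There is an absolute constant $C$ such that, for every weight (\ref{wei}) and every $n\ge1$,
\be\label{bound}
p_n^2(x)\,w(x)\le\frac C{\sqrt{(|x-a|+\ell_-)(|x-b|+\ell_+)}},\qquad x\in\R,
\ee
and, for $a<x<b$,
\be\label{asym}
\bigg|\big((x-a)(b-x)\big)^{1/4}p_n(x)\sqrt{w(x)}-\sqrt{\frac2\pi}\,\cos\Big(\Phi(x)+\frac{\theta(x)}2-\frac\pi4\Big)\bigg|\le\frac C{\ln(2+N(x))}.
\ee
\end{theorem}
\begin{proof}
Let $|x|\le1$ and $z=x+i\ell(x)$. We apply Lemma \ref{nik} to $p_n-\Pi/\sqrt\pi$. By (\ref{locpsi}) and (\ref{loc}),
$$
\big|\psi_n(x)-\Pi(x)\sqrt{w(x)/\pi}\,\big|\lesssim\lambda(x)\,|z^2-1|^{-1/4}.
$$
Together with (\ref{d2}) and (\ref{ell}), this proves (\ref{bound}) on $[-1,1]$. By (\ref{d3}) and Lemma \ref{lemE} we have $|\Pi\sqrt w-f|\lesssim\lambda(x)(1-x^2)^{-1/4}$. Since $|\ga|^2=\cot(\theta/2)$,
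$$
f=\sqrt{\frac2{\sin\theta}}\,\cos\Big(\Phi+\frac\theta2-\frac\pi4\Big),
$$
and (\ref{asym}) follows.

Now write $z=\frac12(\xi+\xi^{-1})$ with $|\xi|<1$. The function
$$
p_n(z)\,\e^{-g(z)}\big(1+\sqrt{\ell_+}-\xi\big)^{1/2}\big(1+\sqrt{\ell_-}+\xi\big)^{1/2}
$$
is analytic in the unit disc, and we have just shown that it is $O(1)$ on the circle. The maximum principle and (\ref{decay}) give
\be\label{cplx}
|p_n(z)\e^{-g(z)}|\lesssim|z^2-1|^{-1/4}\quad(|z|\le3),\qquad\qquad\psi_n^2\big(\pm(1+u\ell_\pm)\big)\lesssim\ell_\pm^{-1/2}\e^{-u}\quad(u\ge0).
\ee
The second estimate implies (\ref{bound}) for $|x|>1$.
\end{proof}

\begin{remark}
By (\ref{asym}), the bound (\ref{bound}) has the correct order throughout the support. The error in (\ref{asym}) cannot be improved either. For $w=\e^{-|x|}$ one has $b=-a=\pi n$ and \cite{KM,BB}
$$
\bt_n=\frac{\pi^2n^2}4\Big(1+\frac{(-1)^n+o(1)}{n\ln^2n}\Big).
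$$
For even $n$ the recurrence gives $\psi_{n+2}^2(0)/\psi_n^2(0)=\bt_{n+1}/\bt_{n+2}$, and (\ref{asym}) gives $\pi n\psi_n^2(0)\to2/\pi$. Multiplying these ratios, we find $\pi n\psi_n^2(0)=\frac2\pi\big(1+\frac{1+o(1)}{\ln n}\big)$.
\end{remark}

\section{Asymptotics of the Recurrence Coefficient}
We now estimate the three terms in the difference relation (\ref{sum}). By (\ref{lin}), (\ref{cplx}) and Cauchy's estimate for $p_n\e^{-l}$,
\be\label{lip}
|\psi_n'(x)|\lesssim d(x)^{-1/4}\,\ell(x)^{-1}\qquad\text{if }N(x)\text{ is large}.
\ee
Call $x$ a \emph{peak} if the cosine in (\ref{asym}) equals $\pm1$. The mass between consecutive peaks lies in $[\frac12,1]$, so their distance is comparable to $\ell(x)$. If $x$ is a peak and $N(x)$ is large, then (\ref{asym}) and (\ref{lip}) show that $\psi_n^2\asymp d(x)^{-1/2}$ on an interval of length comparable to $\ell(x)$ centered at $x$.

Fix a sufficiently large absolute constant $N_0$, and choose peaks $x_-<-\frac12$ and $x_+>\frac12$ with $N(x_\pm)\in[N_0,N_0+1]$. Put $d_\pm:=d(x_\pm)$, so that $d_\pm\asymp\ell(x_\pm)\asymp\ell_\pm$. By the preceding remarks,
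\be\label{whit}
\int_I\psi_n^2\,ds\asymp|I|^{1/2}
\ee
for every interval $I\subset[-1+d_-/8,\,1-d_+/8]$ whose length is between $\frac1{16}$ and $16$ times its distance from $\{-1,1\}$. We apply Theorem \ref{diff} to
$$
\Omega:=\{z:\ x_-<x<x_+,\ \ 0<y<d(x)\}.
$$
The path $\Gamma$ consists of two vertical sides and two slanted sides that meet at $i$.

\begin{lemma}
For admissible $z$,
\be\label{G}
G(z)=\frac{1+O(\mu(x,y)^{-1/20})}{\sqrt{z^2-1}},\qquad G'(z)=\frac1{\sqrt{z^2-1}}\Big[-\frac z{z^2-1}+O\Big(\frac{\mu(x,y)^{-1/20}}y\Big)\Big].
\ee
Moreover,
\be\label{Gint}
\int_0^{d(x)}|G'(x+iy)|\,dy\lesssim d(x)^{-1/2},\qquad x_-\le x\le x_+,
\ee
\be\label{edge}
(\nu_1+\nu_2)\big(\R\setminus[x_-,x_+]\big)\lesssim n^{-1}.
\ee
\end{lemma}
\begin{proof}
By (\ref{locpsi}) and (\ref{loc}), replacing $\psi_n^2$ by $\Pi\sqrt wf/\pi$ in $G'(z)=-\int\psi_n^2(z-s)^{-2}ds$ causes an error $O(\eta(z)|z^2-1|^{-1/2}/y)$. For $c=(1,1)/\sqrt\pi$ the main term in (\ref{quad}) is $(\zeta^2-1)^{-1/2}$. So Cauchy's estimate gives the formula for $G'$. The formula for $G$ holds at $y=2$ by (\ref{quad}), (\ref{glob}) and Lemma \ref{L2}. It follows for smaller $y$ by integrating $G'$ and using (\ref{dbl}).

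In (\ref{Gint}), the range $y\ge\ell=\ell(x)$ is covered by (\ref{G}) and (\ref{dbl}). For $y<\ell$ we write
$$
G'(z)=-\int\frac{\psi_n^2(s)-\psi_n^2(x)}{(z-s)^2}\,ds.
$$
We use (\ref{lip}) for $|s-x|\le\ell/2$, and (\ref{locpsi}) at $x+i\ell$ for the other $s$. This gives the bound $|G'(z)|\lesssim d(x)^{-1/2}\ell^{-1}\ln(2\ell/y)$, and (\ref{Gint}) follows.

Let $\nu=\nu_1+\nu_2$. By (\ref{mm}), for all $z$ in the upper half-plane,
\be\label{nu}
\nu(I(x,y))\le2y\im\frac1{G(z)}.
\ee
We treat the right edge and write $\ell=\ell_+$. Let $u_0\ge d_+/\ell$ be a large absolute constant. By (\ref{G}) and (\ref{nu}), $\nu(I(1,u_0\ell))\lesssim\ell^{3/2}$.

For $u\ge u_0$ take $x=1+u\ell$ and $y=u^{-4}\ell$. A neighborhood of $x_+$ contributes at least a multiple of $u^{-1}\ell^{-1/2}$ to $\re G(z)$. Only the points $s>x$ contribute negatively, and by (\ref{cplx}) they contribute $O(u^4\e^{-u}\ell^{-1/2})$. So $|G(z)|\gtrsim u^{-1}\ell^{-1/2}$. Splitting the integral at $s=1+u\ell/2$, we also find
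$$
|\im G(z)|\lesssim\frac y\ell\,\|\psi_n\|_{1+i\ell}^2+\ell^{-1/2}\e^{-u/2}\lesssim u^{-4}\ell^{-1/2}.
$$
Hence $\nu(I(x,y))\lesssim y\,\ell^{1/2}u^{-2}$. Covering $[1+u_0\ell,\infty)$ by such intervals, we get a total of $O(\ell^{3/2})$. By (\ref{ell}) this is $O(n^{-1})$.
\end{proof}

It remains to estimate $A_n$, and by symmetry we consider $x\ge0$. Let $t_\pm:=\pm(1-d_\pm/2)$, and define a positive measure and a decreasing function by
$$
d\kappa(s):=\begin{cases}\sqrt{1-s^2}\;\vv''(s)\,ds,&t_-\le s\le t_+,\\[3pt]
|\vv'(s)-\vv'(t_\pm)|\,\psi_n^2(s)\,ds,&\pm(s-t_\pm)>0,\end{cases}
\qquad\quad M(r):=\int\frac{d\kappa(s)}{r+|1-s|}.
$$

\begin{lemma}
Let $0\le x\le x_+$ and $r=1-x$. Then
\be\label{A1}
\re A_n(x+iy)\gtrsim M(r)\ge M(2)\gtrsim n,\qquad 0\le y\le r,
\ee
\be\label{A2}
|\im A_n(x+ir)|\lesssim-rM'(r).
\ee
\end{lemma}
\begin{proof}
Let $\mathcal R_t$ be the half-line that starts at $t$ and does not contain $x$. Writing $\vv'(x)-\vv'(s)$ as an integral of $\vv''$, we have
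$$
A_n(z)=\int_{t_-}^{t_+}k(z,t)\,\vv''(t)\,dt+\int_{\R\setminus[t_-,t_+]}\frac{\sgn(x-s)}{z-s}\,d\kappa(s),
$$
where
$$
\re k(z,t)=\int_{\mathcal R_t}\frac{|x-s|}{|z-s|^2}\,\psi_n^2(s)\,ds,\qquad|\im k(z,t)|=\int_{\mathcal R_t}\frac y{|z-s|^2}\,\psi_n^2(s)\,ds.
$$
For $s\notin[t_-,t_+]$ we have $|x-s|\asymp|z-s|\asymp r+|1-s|$. For $t\in[t_-,t_+]$ we claim that
\be\label{kk}
\re k(z,t)\gtrsim\frac{\sqrt{1-t^2}}{r+1-t},\qquad\quad\int_{\mathcal R_t}\frac{\psi_n^2(s)\,ds}{|x+ir-s|^p}\lesssim\frac{\sqrt{1-t^2}}{(r+1-t)^p},\quad p=1,2.
\ee
The upper bounds follow from (\ref{bound}), (\ref{cplx}) and $|x+ir-s|\asymp r+|1-s|$. For the lower bound we apply (\ref{whit}) to a subinterval of $\mathcal R_t$. If $t>x$, we take $\frac14(1-t)\le1-s\le\frac12(1-t)$. If $-\frac12\le t<x$, we take $\frac18(1-t)\le t-s\le\frac14(1-t)$. If $t<-\frac12$, we take $\frac14(1+t)\le1+s\le\frac12(1+t)$. In each case the length is comparable to $1-t^2$, and $|x-s|\asymp|z-s|\asymp r+1-t$ on the interval.

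This proves (\ref{A2}) and the first inequality in (\ref{A1}). It also shows that $|A_n(i)|\lesssim M(1)\le2M(2)$. The signs of $\psi_n$ alternate at the peaks, so $p_n$ has $n-O(1)$ zeros in $[-1,1]$. Hence $-\im\big(p_n'(i)/p_n(i)\big)\gtrsim n$. Since $|G(i)|\asymp1$ and $|G'(i)|\le1$, the identity (\ref{id2}) gives $|A_n(i)|\gtrsim n$. Thus $M(2)\gtrsim n$.
\end{proof}

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that, for every weight (\ref{wei}) and every $n\ge1$,
\be\label{beta}
\Big|\frac{\bt_{n+1}}{\bt_n}-1\Big|\le\frac Cn,\qquad\qquad\Big|\frac{16\,\bt_n}{(b-a)^2}-1\Big|\le\frac C{n^{2/3}}.
\ee
\end{theorem}
\begin{proof}
The first term in (\ref{sum}) is $O(n^{-1})$ by (\ref{edge}). For the other two we use
\be\label{tel}
\int_0^2\frac{-M'(\rho)}{M(\rho)^2}\,d\rho\le\frac1{M(2)}\lesssim\frac1n.
\ee
Since $M$ is decreasing, $r^{-1}M(r)^{-2}\lesssim\int_r^{2r}(\rho+r)^{-2}M(\rho)^{-2}d\rho$. By (\ref{Gint}) and (\ref{A1}), the right half of the area integral is therefore at most a multiple of
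$$
\int_0^{x_+}\frac{d\kappa(x)}{(1-x)M(1-x)^2}\lesssim\int_0^2\frac1{M(\rho)^2}\int\frac{d\kappa(x)}{(\rho+|1-x|)^2}\,d\rho\lesssim\frac1n.
$$

On the right vertical side we have $|G|\ge|\im G|\gtrsim d_+^{-1/2}$, because $x_+$ is a peak. By (\ref{Gint}) and (\ref{A1}), this side contributes $O(n^{-1})$.

The right slanted side is $z=1-r+ir$ with $d_+\le r\le1$. On it $dz/(z-1)=dr/r$, so (\ref{G}) gives
$$
\frac{G'}G\,dz=\Big(-\frac12+O\big(r+\mu(1,r)^{-1/20}\big)\Big)\frac{dr}r.
$$
The error term has a bounded integral by (\ref{dbl}), so it contributes $O(n^{-1})$. The main term is real. By (\ref{A1}), (\ref{A2}) and (\ref{tel}), it contributes at most
$$
\int_{d_+}^1\frac{|\im A_n|}{|A_n|^2}\,\frac{dr}r\lesssim\int_0^1\frac{-M'(r)}{M(r)^2}\,dr\lesssim\frac1n.
$$
The left half is treated in the same way. Hence $|\bt_{n+1}-\bt_n|\lesssim n^{-1}$. By (\ref{whit}) we have $\bt_n+\bt_{n+1}=\int(s-\al_n)^2\psi_n^2\,ds\gtrsim1$, and the first estimate in (\ref{beta}) follows.

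For the second estimate we undo the normalization and let the mass $\tau>0$ of the fluid vary. Let $\delta_\tau$ be the half-length of its support and $L_\tau$ its Lagrange multiplier. The function
$$
V(\delta):=\min_{c\in\R}\frac1\pi\int_0^\pi\vv(c+\delta\cos\phi)\,d\phi
$$
is smooth and convex. The endpoint conditions \cite{CI1,ST} state that the center of the support attains this minimum and that $\delta_\tau V'(\delta_\tau)=2\tau$. Since $V'$ is increasing, both $\delta_\tau$ and $\tau/\delta_\tau$ increase with $\tau$. As in \cite{MC}, we integrate the equilibrium equation against the arcsine law of the support. This gives
$$
L_\tau=V(\delta_\tau)-2\tau\ln\frac{\delta_\tau}2,\qquad\text{and hence}\qquad\frac{dL_\tau}{d\tau}=-2\ln\frac{\delta_\tau}2.
$$
In the original variables, Lemma \ref{L2} reads $h_k=\pi\delta_k\e^{-L_k}\big(1+O(k^{-1/3})\big)$. Let $m=\lceil n^{1/3}\rceil$. For $n\le\tau\le n+m$ we have $0\le\ln(\delta_\tau/\delta_n)\le m/n$. Therefore
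$$
\sum_{k=n+1}^{n+m}\ln\bt_k=\ln\frac{h_{n+m}}{h_n}=2m\ln\frac{\delta_n}2+O(n^{-1/3}).
$$
By the first estimate in (\ref{beta}), the left side equals $m\ln\bt_n+O(m^2/n)$. Dividing by $m$ gives $\ln\bt_n=2\ln(\delta_n/2)+O(n^{-2/3})$, as required.
\end{proof}

\begin{remark}
Both rates in (\ref{beta}) are optimal. The Hermite weight has $\bt_{n+1}/\bt_n=1+1/n$. For the second rate, restrict $\e^{-x^2}$ to $x\le\xi$ and take $\xi=\sqrt{2n}$, so that $(b-a)^2/16=n/2$. Let $D_n(t)$ be the Hankel determinant of $w(x)\e^{tx}$, and let $F_n$ be the distribution function of the largest eigenvalue of the Gaussian unitary ensemble. The Toda equation $\bt_n=\partial_t^2\ln D_n(t)|_{t=0}$ gives
$$
\bt_n=\frac n2+\frac14(\ln F_n)''(\xi)=\frac n2-\frac12\big(q(0)^2+o(1)\big)n^{1/3},
$$
where $q>0$ is the Hastings--McLeod solution of Painlev\'e II \cite{TW}. Here the Tracy--Widom limit may be differentiated, because the Fredholm determinants converge locally uniformly in the complex plane.
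\end{remark}

\begin{remark}
Theorems \ref{main1} and \ref{main2} apply, uniformly in all parameters, to the Jacobi and Laguerre weights with nonnegative exponents, to the weight of \cite{MC}, and to the varying weights $\e^{-nV_n(x)}$ for any sequence of convex $V_n$. We have not attempted to compute the constants.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BD} R. Bessonov and S. Denisov, Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials, J. Funct. Anal. 280 (2021) 109002.
\bibitem{BB} P. Bleher and T. Bothner, Exact solution of the six-vertex model with domain wall boundary conditions. Critical line between disordered and antiferroelectric phases, arXiv:1208.6276.
\bibitem{BC} S. S. Bonan and D. S. Clark, Estimates of the Hermite and the Freud polynomials, J. Approx. Theory 63 (1990) 210--224.
\bibitem{CI1} Y. Chen and M. E. H. Ismail, Thermodynamic relations of the Hermitian matrix ensembles, J. Phys. A 30 (1997) 6633--6654.
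\bibitem{CI2} Y. Chen and M. E. H. Ismail, Ladder operators and differential equations for orthogonal polynomials, J. Phys. A 30 (1997) 7817--7829.
\bibitem{CJL} P. A. Clarkson, K. Jordaan and A. Loureiro, Generalised higher-order Freud weights, arXiv:2211.13645.
\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999) 1491--1552.
\bibitem{Dyson} F. J. Dyson, Statistical theory of the energy levels of complex systems, I--III, J. Math. Phys. 3 (1962) 140--175.
\bibitem{EMN} T. Erd\'elyi, A. P. Magnus and P. Nevai, Generalized Jacobi weights, Christoffel functions, and Jacobi polynomials, SIAM J. Math. Anal. 25 (1994) 602--614.
\bibitem{Ismail} M. E. H. Ismail, Classical and Quantum Orthogonal Polynomials in One Variable, Cambridge University Press, 2005.
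\bibitem{JL} S. W. Jha and D. S. Lubinsky, Necessary and sufficient conditions for mean convergence of orthogonal expansions for Freud weights, Constr. Approx. 11 (1995) 331--363.
\bibitem{Kras} I. Krasikov, An upper bound on Jacobi polynomials, J. Approx. Theory 149 (2007) 116--130.
\bibitem{KM} T. Kriecherbauer and K. T.-R. McLaughlin, Strong asymptotics of polynomials orthogonal with respect to Freud weights, Int. Math. Res. Not. (1999) 299--333.
\bibitem{LL92} A. L. Levin and D. S. Lubinsky, Christoffel functions, orthogonal polynomials, and Nevai's conjecture for Freud weights, Constr. Approx. 8 (1992) 463--535.
\bibitem{LL01} E. Levin and D. S. Lubinsky, Orthogonal Polynomials for Exponential Weights, Springer, 2001.
\bibitem{LL18} E. Levin and D. S. Lubinsky, Bounds and Asymptotics for Orthogonal Polynomials for Varying Weights, Springer, 2018.
\bibitem{LTM} W.-G. Long, L.-R. Tang and C. Min, Generalized Freud weight, discrete Painlev\'e I hierarchy and full asymptotics of Hankel determinants, arXiv:2608.08455.
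\bibitem{Lub} D. S. Lubinsky, A survey of weighted polynomial approximation with exponential weights, Surv. Approx. Theory 3 (2007) 1--105.
\bibitem{LMS} D. S. Lubinsky, H. N. Mhaskar and E. B. Saff, A proof of Freud's conjecture for exponential weights, Constr. Approx. 4 (1988) 65--83.
\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights, Int. Math. Res. Not. (2008) rnn075.
\bibitem{Mhaskar} H. N. Mhaskar, Bounds for certain Freud-type orthogonal polynomials, J. Approx. Theory 63 (1990) 238--254.
\bibitem{MC} C. Min and Y. Chen, Differential, difference and asymptotic relations for Pollaczek-Jacobi type orthogonal polynomials and their Hankel determinants, Stud. Appl. Math. 147 (2021) 390--416.
\bibitem{Rak79} E. A. Rakhmanov, On Steklov's conjecture in the theory of orthogonal polynomials, Mat. Sb. 108 (1979) 581--608.
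\bibitem{Rak93} E. A. Rakhmanov, Strong asymptotics for orthogonal polynomials, in: Lecture Notes in Math. 1550, Springer, 1993, 71--97.
\bibitem{ST} E. B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, 1997.
\bibitem{Szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.
\bibitem{Totik} V. Totik, Weighted Approximation with Varying Weight, Lecture Notes in Math. 1569, Springer, 1994.
\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994) 151--174.
\end{thebibliography}

\end{document}
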